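\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\fr}{\mathfrak}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tr}{Trace}
\DeclareMathOperator{\diag}{diag}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[GO metrics in complex Stiefel manifolds]{Geodesic orbit metrics in complex Stiefel manifolds via three conjugations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An invariant Riemannian metric in a homogeneous manifold $G/H$ is a $G$-GO metric if all its geodesics are orbits of one-parameter subgroups of $G$. Souris showed that, up to scale, the $U(n)$-GO metrics in the complex Stiefel manifold $V_k\mathbb C^n$ form a single one-parameter family. We give an elementary proof, which requires neither a decomposition of the isotropy representation nor bracket relations between submodules. The inverse of the metric is determined by conjugating with diagonal matrices, plane rotations and the Fourier matrix.
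\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Geodesic orbit (GO) manifolds include the symmetric and the naturally reductive spaces, and their systematic study goes back to Kowalski and Vanhecke (\cite{Ko-Va}). Among compact spaces $G/H$, classifications are available for flag manifolds (\cite{Al-Ar}), for positive Euler characteristic (\cite{Al-Ni}), for $H$ simple (\cite{Ch-Ni-Ni}) and, in a recent preprint, for $G$ simple (\cite{CCYZ}). The complex Stiefel manifolds $V_k\mathbb C^n=U(n)/U(n-k)$, whose invariant metrics are in general not diagonal, were treated by Souris. Our aim is a simpler proof of his theorem.

\begin{theorem}[\cite{So}]\label{main}
Let $1\leq k\leq n$, $G=U(n)$ and $H=U(n-k)$. The $U(n)$-GO metrics in $V_k\mathbb C^n=G/H$ are exactly the positive multiples of the metrics
\begin{equation}\label{family}
A_t=\Id|_{\fr{z}^{\bot}}+t\Id|_{\fr{z}},\quad t>0.
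\end{equation}
Here $A_1$ is the normal metric induced by $-\Tr(XY)$, $\fr{z}$ is the Lie algebra of the center of $N_G(H)/H$, and $\fr{z}^{\bot}$ is its $A_1$-orthogonal complement in the tangent space at the origin.
\end{theorem}

The proof in \cite{So} computes the isotropy representation and then removes the terms of the metric that couple equivalent submodules. The shortest earlier argument known to us is the variant suggested by Nikonorov at the end of \cite{So}, whose method is carried further in \cite{Ar-So-St}. There, the invariance of a GO metric under the normalizer (\cite{Ni}), the isotropy irreducibility of the Grassmannian and the description of the bi-invariant metrics in $U(k)$ leave three eigenvalues. Two of these are identified by means of a theorem of Alekseevsky and Nikonorov on brackets of eigenspaces (\cite{Al-Ni}), and the resulting metrics are verified by a computation in a basis.

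We replace these ingredients by a single fact, proved by taking one derivative: the quadratic form of the \emph{inverse} of a GO metric is unchanged by conjugation, as long as the conjugates stay in the tangent space (Lemma \ref{conj}). In section \ref{pf} we apply it three times. Diagonal matrices separate the off-diagonal entries, plane rotations give these entries a common coefficient, and the Fourier matrix shows that what is left depends only on the trace. The converse comes down to the fact that a matrix $Y$ commutes with $Y+cI_n$.

The general facts in section \ref{gen} are known, and we include their proofs so that no result on GO spaces has to be quoted. Lemma \ref{conj} is a form of an observation of T\'oth (\cite[Lemma 3.9]{To}). The work closest to ours in method is \cite{CCYZ}, where T\'oth's observation is combined, for $G$ semisimple, with the connectedness of the fibers of a moment map (Lemma 3.1 there), and where sign matrices are used to separate blocks (Corollary 3.5 there). We need no connectedness theorem. That $\Ad$-invariant quadratic forms give rise to GO metrics, which is the idea of subsection \ref{ver}, is also known (\cite{Jo}, \cite{To}), and averaging a diagonal with the Fourier matrix is a standard device of matrix analysis. Our contribution is the argument of subsection \ref{simp}.

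\section{GO metrics in compact homogeneous manifolds}\label{gen}

\subsection{The GO condition}

Let $G$ be a compact Lie group, let $H$ be a closed subgroup and let $B$ be an $\Ad$-invariant inner product in $\fr{g}$. We write $\fr{g}=\fr{h}\oplus\fr{m}$ for the $B$-orthogonal decomposition and $V_{\fr{m}}$ for the $\fr{m}$-component of $V\in\fr{g}$, and we identify $\fr{m}$ with the tangent space of $G/H$ at $p=eH$. A $G$-invariant metric $g$ is identified with its \emph{metric endomorphism}, the symmetric, positive definite and $\Ad(H)$-equivariant map $A:\fr{m}\to\fr{m}$ for which $g_p(X,Y)=B(AX,Y)$. The geodesic lemma of \cite{Ko-Va} then takes the following form (cf.\ \cite{Al-Ar}, \cite{Jo}, \cite{So}).

\begin{prop}\label{crit}
The metric $A$ is $G$-GO if and only if for every $Y\in\fr{m}$ there is a vector $V\in\fr{g}$ with
\begin{equation}\label{go}
V_{\fr{m}}=A^{-1}Y\quad\text{and}\quad [Y,V]=0.
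\end{equation}
\end{prop}

\begin{proof}
The Killing field $\xi$ generated by $V\in\fr{g}$ satisfies $\nabla_\xi\xi=-\frac12\operatorname{grad}g(\xi,\xi)$, and $\nabla_\xi\xi$ is invariant under the flow of $\xi$. Hence the orbit $\exp(sV)p$ is a geodesic exactly when $p$ is a critical point of $g(\xi,\xi)$. For $W\in\fr{g}$, the value of this function at $\exp(sW)p$ is the squared $g_p$-length of $(\Ad(\exp(-sW))V)_{\fr{m}}$, whose derivative at $s=0$ is
\[
2B(AV_{\fr{m}},[V,W])=2B([AV_{\fr{m}},V],W).
\]
So the orbit, which has initial velocity $V_{\fr{m}}$, is a geodesic exactly when $[AV_{\fr{m}},V]=0$. By homogeneity, $A$ is $G$-GO exactly when every vector $A^{-1}Y\in\fr{m}$ is the initial velocity of such an orbit.
\end{proof}

\subsection{Invariance of the inverse metric}

For a metric $A$ we set
\[
f(Y)=B(A^{-1}Y,Y),\quad Y\in\fr{m}.
\]

\begin{lemma}[cf.\ \cite{To}, \cite{CCYZ}]\label{conj}
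Let $A$ be a $G$-GO metric and let $W\in\fr{g}$. If the curve $Y_s=\Ad(\exp(sW))Y$ lies in $\fr{m}$, then $f$ is constant along it.
\end{lemma}

\begin{proof}
Fix $s$ and choose $V$ satisfying (\ref{go}) for $Y_s$. The velocity $[W,Y_s]$ of the curve lies in $\fr{m}$, therefore
\[
\tfrac12\tfrac{d}{ds}f(Y_s)=B(V_{\fr{m}},[W,Y_s])=B(V,[W,Y_s])=B([Y_s,V],W)=0.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf}

\subsection{The tangent space of $V_k\mathbb C^n$}

We take $B(X,Y)=-\Tr(XY)$ in $\fr{u}(n)$, so that $B(Y,Y)=\sum_{j,l}|y_{jl}|^2$ for $Y=(y_{jl})$. We place $U(k)$ in the upper left and $H=U(n-k)$ in the lower right corner of $U(n)$. Then
\[
\fr{m}=\{Y\in\fr{u}(n): y_{jl}=0 \ \text{ whenever } j,l>k\}.
\]
The normalizer of $H$ preserves the space $\mathbb C^k$ of $H$-fixed vectors, so it equals $U(k)\times H$. Thus $\fr{z}=i\mathbb RP$, where $P=\diag(I_k,0)$, and the orthogonal projection of $Y\in\fr{m}$ on $\fr{z}$ is
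\[
Y_{\fr{z}}=\tfrac1k\Tr(Y)P.
\]
We denote by $Y_d\in\fr{m}$ the diagonal part of $Y$, and we put $e_{jl}=E_{jl}-E_{lj}$ for $j\neq l$, where the $E_{jl}$ are the matrix units.

\subsection{Determination of the $U(n)$-GO metrics in $V_k\mathbb C^n$}\label{simp}

Let $A$ be a $U(n)$-GO metric. We show that $A$ is a multiple of some $A_t$. If $n=1$ then $\fr{m}=\fr{z}$ and this is clear, so let $n\geq2$.

\medskip
\noindent\textbf{1.} \emph{Diagonal matrices.} Conjugation by a unitary matrix $\diag(z_1,\dots,z_n)$ multiplies $y_{jl}$ by $z_j\bar z_l$. These conjugations preserve $\fr{m}$, so by Lemma \ref{conj} they preserve $f$. Since $\bar y_{jl}=-y_{lj}$, the form $f$ is a complex linear combination of products of two entries of $Y$. Averaging over $z_1,\dots,z_n$ removes all such products except those of the form $y_{jj}y_{ll}$ or $y_{jl}y_{lj}=-|y_{jl}|^2$. Hence
\begin{equation}\label{one}
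f(Y)=f(Y_d)+\sum_{j<l,\ e_{jl}\in\fr{m}}f(e_{jl})\,|y_{jl}|^2 .
\end{equation}

\medskip
\noindent\textbf{2.} \emph{Plane rotations.} If $e_{jl},e_{jm}\in\fr{m}$ and $l\neq m$, then rotating the $(l,m)$-plane gives the curve
\[
\Ad(\exp(se_{ml}))e_{jl}=(\cos s)\,e_{jl}+(\sin s)\,e_{jm}
\]
in $\fr{m}$, so $f(e_{jl})=f(e_{jm})$ by Lemma \ref{conj}. Now $e_{1j}=-e_{j1}\in\fr{m}$ for every $j>1$. Thus the coefficients in (\ref{one}) satisfy $f(e_{1l})=f(e_{12})$ and, for $j>1$,
\[
f(e_{jl})=f(e_{j1})=f(e_{1j})=f(e_{12}).
\]
We rescale $A$ so that their common value is $2$, and we set $r(Y)=f(Y)-B(Y,Y)$. Equation (\ref{one}) becomes
\begin{equation}\label{two}
r(Y)=r(Y_d),\quad Y\in\fr{m}.
\end{equation}

\medskip
\noindent\textbf{3.} \emph{The Fourier matrix.} Conjugation by $U(k)=\exp\fr{u}(k)$ preserves $\fr{m}$ and $B$, so by Lemma \ref{conj} it preserves $r$. Take
\[
F=\tfrac{1}{\sqrt k}\big(e^{2\pi ijl/k}\big)_{j,l=1}^k\in U(k).
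\]
For $j\leq k$, the $j$-th diagonal entry of $FY_dF^{-1}$ is $\sum_{l\leq k}|F_{jl}|^2y_{ll}=\frac1k\Tr(Y)$. In other words, $(FY_dF^{-1})_d=Y_{\fr{z}}$. Using (\ref{two}) twice, we get
\[
r(Y)=r(Y_d)=r(FY_dF^{-1})=r(Y_{\fr{z}}).
\]
As $\fr{z}$ is a line, $r(Y)=cB(Y_{\fr{z}},Y_{\fr{z}})$ for some $c\in\mathbb R$. By polarization,
\begin{equation}\label{three}
A^{-1}Y=Y+cY_{\fr{z}},\quad Y\in\fr{m}.
\end{equation}
Positivity gives $1+c>0$, and so $A=A_t$ with $t=(1+c)^{-1}$.

\subsection{Verification of the metrics $A_t$}\label{ver}

Let $t>0$. Since $\Ad(H)$ fixes $\fr{z}$, the endomorphism $A_t$ defines an invariant metric. Its inverse is given by (\ref{three}) with $c=t^{-1}-1$. For $Y\in\fr{m}$, the matrix
\[
V=Y+\tfrac ck\Tr(Y)I_n\in\fr{u}(n)
\]
commutes with $Y$ and satisfies $V_{\fr{m}}=Y+cY_{\fr{z}}=A_t^{-1}Y$. By Proposition \ref{crit}, $A_t$ is a $U(n)$-GO metric, and so are its positive multiples. Theorem \ref{main} is proved.\hfill$\Box$

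\begin{remark}
Let $H$ be instead a block diagonal subgroup $U(n_1)\times\cdots\times U(n_q)$ of $U(n-k)$, where $n_1+\cdots+n_q=n-k$ and $k\geq1$. Then $\fr{m}$ consists of the matrices in $\fr{u}(n)$ that vanish on these $q$ blocks, and subsections \ref{simp} and \ref{ver} apply word for word, with $\fr{z}=i\mathbb RP$. Hence the $U(n)$-GO metrics in $U(n)/H$ are again the positive multiples of (\ref{family}). This is the extension of Theorem \ref{main} obtained by Arvanitoyeorgos, Souris and Statha in \cite{Ar-So-St}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Al-Ar} D. V. Alekseevsky and A. Arvanitoyeorgos, \emph{Riemannian flag manifolds with homogeneous geodesics}, Trans. Amer. Math. Soc. 359 (2007), 3769--3789.

\bibitem{Al-Ni} D. V. Alekseevsky and Yu. G. Nikonorov, \emph{Compact Riemannian manifolds with homogeneous geodesics}, SIGMA 5 (2009), 093, 16 pp.

\bibitem{Ar-So-St} A. Arvanitoyeorgos, N. P. Souris and M. Statha, \emph{Geodesic orbit metrics in a class of homogeneous bundles over real and complex Stiefel manifolds}, Geom. Dedicata 215 (2021); arXiv:2103.02908.

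\bibitem{CCYZ} H. Chen, Z. Chen, Z. Yan and F. Zhu, \emph{Classification of $G$-g.o. metrics on compact homogeneous spaces $G/H$ with $G$ simple}, preprint (2026), arXiv:2611.15336.

\bibitem{Ch-Ni-Ni} Z. Chen, Y. Nikolayevsky and Yu. G. Nikonorov, \emph{Compact geodesic orbit spaces with a simple isotropy group}, Ann. Global Anal. Geom. 63 (2023); arXiv:2009.06329.

\bibitem{Jo} B. Jovanovi\'c, \emph{Geodesic flows on Riemannian g.o. spaces}, Regul. Chaotic Dyn. 16 (2011), 504--513.

\bibitem{Ko-Va} O. Kowalski and L. Vanhecke, \emph{Riemannian manifolds with homogeneous geodesics}, Boll. Un. Mat. Ital. B (7) 5 (1991), 189--246.

\bibitem{Ni} Yu. G. Nikonorov, \emph{On the structure of geodesic orbit Riemannian spaces}, Ann. Global Anal. Geom. 52 (2017), 289--311.

\bibitem{So} N. P. Souris, \emph{Geodesic orbit metrics in compact homogeneous manifolds with equivalent isotropy submodules}, Transform. Groups 23 (2018), 1149--1165; arXiv:1610.09547.

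\bibitem{To} G. Z. T\'oth, \emph{On Lagrangian and Hamiltonian systems with homogeneous trajectories}, J. Phys. A 43 (2010), 385206; arXiv:1003.1495.

\end{thebibliography}

\end{document}
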